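\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\schur}{\mathbb S}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}{\mathcal A}
\newcommand{\scb}{\mathcal B}
\newcommand{\sce}{\mathcal E}
\newcommand{\scf}{\mathcal F}
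\newcommand{\scg}{\mathcal G}
\newcommand{\sck}{\mathcal K}
\newcommand{\sco}{\mathcal O}
\newcommand{\scq}{\mathcal Q}
\newcommand{\scs}{\mathcal S}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\redOS}{\overline{\mathrm{OS}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\sym}{Sym}

\title{Vanishing theorems on wonderful varieties via torus weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that, over any field, the logarithmic forms on a wonderful variety have no higher cohomology and their global sections form the reduced Orlik--Solomon algebra. The proof rests on one elementary estimate for the torus weights in the cohomology of an equivariant vector bundle on the permutohedral variety. The same estimate gives Liu's vanishing theorems for exterior and Schur powers of tautological bundles, and extends the latter from the complex numbers to every field.
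\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $\kk$, the set $E=\{0,\dots,n\}$, and an $r$-dimensional subspace $L\subseteq\kk^E$. We show that the vanishing theorems of Liu~\cite{Liu} for vector bundles built from $L$ can be read off from fibres at torus-fixed points. Throughout, a sheaf is called \emph{acyclic} if its cohomology vanishes in positive degrees.

\subsection{}
Let $x_0,\dots,x_n$ be the coordinates on $\kk^E$, and suppose that
\begin{equation}\label{eq:ll}
\text{no $x_i$ vanishes identically on $L$.}\tag{LL}
\end{equation}
The $x_i$ then cut out a hyperplane arrangement in $\PP L$, whose complement we call $\PP L^\circ$. The wonderful variety $W_L$ of De Concini and Procesi~\cite{DCP} compactifies $\PP L^\circ$ by a simple normal crossings divisor $D_L$. Over $\CC$, theorems of Brieskorn~\cite{Brieskorn} and Orlik--Solomon~\cite{OS} identify the cohomology ring of $\PP L^\circ$ with the reduced Orlik--Solomon algebra $\redOS^\bullet(L)$, which we recall in \S\ref{subsec:comparison}. Liu's main theorem is a version of this for all fields.

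\begin{maintheorem}[{\cite[Theorem~A]{Liu}}]\label{thm:A}
Let $\kk$ be any field, and let $L\subseteq\kk^E$ satisfy \eqref{eq:ll}.
\begin{enumerate}
\item We have $H^q(W_L,\Omega^p_{W_L}(\log D_L))=0$ for all $p\ge0$ and $q>0$.
\item There are isomorphisms of graded-commutative algebras
\[
\redOS^\bullet(L)\otimes\kk\to H^0(\Omega^\bullet_{W_L}(\log D_L))\to\HH^\bullet(\Omega^\bullet_{W_L}(\log D_L)).
\]
The first sends the generator $y_i-y_j$ to $d\log(x_i/x_j)$. The second is the edge morphism of the logarithmic Hodge--de Rham spectral sequence.
\end{enumerate}
\end{maintheorem}

Several related results should be mentioned.
\begin{enumerate}[label=\arabic*.]
\item The complex case appears in work of Esnault--Schechtman--Viehweg~\cite{ESV}.
\item Gro{\ss}e-Kl\"onne~\cite{GK} treated the arrangement of all hyperplanes defined over a finite field, and Eur~\cite{Eur} considered forms of top degree over any field.
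\item Crowley and Larson~\cite{CL} have since proved, by induction, vanishing theorems for twisted logarithmic forms on augmented wonderful varieties. There the open part is $L$ itself.
\end{enumerate}

\subsection{}
Like Liu, we reach Theorem~\ref{thm:A} by a Koszul resolution, starting from a statement on the permutohedral variety $X_E$ about the tautological bundles $\scs_L$ and $\scq_L$ of Berget--Eur--Spink--Tseng~\cite{BEST}.

\begin{maintheorem}[{\cite[Theorem~B]{Liu}}]\label{thm:B}
For any field $\kk$ and any subspace $L\subseteq\kk^E$, every exterior power of $\sce_L=\scs_L\oplus\scq_L$ is acyclic on $X_E$.
\end{maintheorem}

The proof in \cite{Liu} develops a method of Eur~\cite{Eur}. It computes direct images along $X_E\to X_{E\setminus n}$ from the chains of rational curves in the fibres, and then runs a deletion--contraction induction involving several auxiliary bundles. Theorem~\ref{thm:A}(ii) is obtained there by counting dimensions, using a Tutte polynomial formula from \cite{BEST} and the Hilbert series of the Orlik--Solomon algebra.

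Our proof needs none of these steps. The weights of $\ext^d\sce_L$ at the fixed points are vertices of the unit cube. Lemma~\ref{lem:key} shows that a weight of a higher cohomology group would have to lie in the interior of this cube, and \emph{the unit cube has no interior lattice point}. The lemma also determines the global sections. The Koszul differential on these sections then produces the Orlik--Solomon relations directly.

\subsection{}
With a dilated simplex in place of the cube, the same lemma gives the other two main theorems of \cite{Liu}, without their restriction to the complex numbers. We write $\schur^\lambda$ for the Schur functor of \cite[Chapter~2]{Weyman}.

\begin{maintheorem}\label{thm:C}
Let $\kk$ be any field, and let $L\subseteq\kk^E$ satisfy \eqref{eq:ll}. For all subspaces $J_1,\dots,J_k\subseteq\kk^E$ and partitions $\lambda_1,\dots,\lambda_k$, the following bundles are acyclic on $W_L$:
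\begin{enumerate}
\item $\schur^{\lambda_1}\scs_{J_1}^\vee\otimes\dots\otimes\schur^{\lambda_k}\scs_{J_k}^\vee$;
\item $\det\scq_L\otimes\schur^{\lambda_1}\scq_{J_1}\otimes\dots\otimes\schur^{\lambda_k}\scq_{J_k}$.
\end{enumerate}
\end{maintheorem}

For $\kk=\CC$, Statement~(i) is \cite[Theorem~C]{Liu}. That result extends one of Berget and Fink~\cite{BF}, and was proved through rational singularities of Kempf collapsings. Since determinants are Schur functors, Statement~(ii) contains \cite[Theorem~D]{Liu}, which was proved by Grauert--Riemenschneider vanishing. In arbitrary characteristic, Liu treated a single hook-shaped Schur power on $X_E$, and Eur--Fink--Larson~\cite{EFL} treated all nef line bundles restricted from $X_E$.

The technique behind Lemma~\ref{lem:key} is classical: one filters a variety by Bia{\l}ynicki-Birula cells and compares weights in local cohomology. It underlies Kempf's Grothendieck--Cousin complex~\cite{Kempf}, Wu's treatment of Witten's holomorphic Morse inequalities~\cite{Wu}, and Teleman's quantisation theorem~\cite{Teleman}. Its counterpart for Euler characteristics is the flipping of cones that Fink and Speyer~\cite{FS} applied to matroids. Our contribution is to observe that this technique suffices for the theorems above. We prove the form we need from scratch.

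Section~\ref{sec:prelim} sets up the geometry. Section~\ref{sec:weights} proves the weight estimate and Theorem~\ref{thm:B}, and Section~\ref{sec:OS} deduces Theorem~\ref{thm:A}. Section~\ref{sec:schur}, on which nothing else depends, proves Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{CLS} for toric varieties. The standard basis vectors of both $\ZZ^E$ and $\kk^E$ are written $\be_i$, and $\be_A=\sum_{i\in A}\be_i$. The \emph{rank} $\rk A$ of $A\subseteq E$ is the dimension of the projection of $L$ to $\kk^A$. The set $A$ is \emph{independent} if $\rk A=|A|$, and a \emph{circuit} is a minimal dependent set.

\subsection{The permutohedral variety}\label{subsec:perm}
Let $T=\Gm^E$, and let $\PP T=T/\Gm$ be the dense torus of $\PP^n$. A \emph{word} is an ordering $\sigma=\sigma_0\cdots\sigma_n$ of $E$. The permutohedral variety $X=X_E$ is the smooth projective toric variety with torus $\PP T$ whose maximal cones are $\{w_{\sigma_0}\le\dots\le w_{\sigma_n}\}\subseteq\RR^E/\RR\be_E$. It is covered by the charts
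\[
U_\sigma=\operatorname{Spec}\kk[z_1,\dots,z_n],\qquad z_j=x_{\sigma_j}/x_{\sigma_{j-1}},
\]
whose origins $o_\sigma$ are the $T$-fixed points. Note that $x_b/x_a$ is regular on $U_\sigma$ and vanishes at $o_\sigma$ whenever $a$ precedes $b$ in $\sigma$.

Given a $T$-orbit in $U_\sigma$, cut $\sigma$ into blocks by separating $\sigma_{j-1}$ from $\sigma_j$ whenever $z_j$ vanishes on the orbit. By the orbit--cone correspondence,
\begin{equation}\label{eq:orbits}
\text{the orbit lies in $U_\tau$}\iff\text{$\tau$ arises from $\sigma$ by permuting letters within blocks.}
\end{equation}

Let $\scf$ be a $T$-equivariant vector bundle on $X$. A section $s$ has \emph{weight} $u\in\ZZ^E$ if $t^{-1}.s(tx)=t^us(x)$; for instance, the function $x_i/x_j$ has weight $\be_i-\be_j$. Weights grade the cohomology of $\scf$ on every $T$-stable open set, and a subscript $u$ denotes the part of weight $u$. The weights of $z_1,\dots,z_n$ are linearly independent, so by the graded Nakayama lemma the projective module $\scf(U_\sigma)$ has a homogeneous basis. This basis restricts to a homogeneous basis of the fibre $\scf|_{o_\sigma}$. We call the weights occurring in these fibres, for all $\sigma$, the \emph{fixed weights} of $\scf$.

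\subsection{Tautological bundles and the wonderful variety}
Let $T$ act on $X\times\kk^E$ by $t.(x,v)=(tx,t^{-1}v)$, so that the constant section $\be_i$ has weight $\be_i$. The tautological bundles of \cite{BEST} form an equivariant exact sequence
\begin{equation}\label{eq:taut}
0\to\scs_L\to\kk^E\otimes\sco_X\to\scq_L\to0,
\end{equation}
in which the fibre of $\scs_L$ at $[x]\in\PP T$ is $x^{-1}L$.

To see $\scs_L$ on $U_\sigma$, take a basis of $L$ in echelon form. That is, take a basis of vectors $\ell^b$ indexed by a set $B_\sigma\subseteq E$, with $\ell^b_b=1$ and with $\ell^b_a=0$ when $a$ comes after $b$ in $\sigma$. The sections $\sum_a\ell^b_a(x_b/x_a)\be_a$ are regular and everywhere independent on $U_\sigma$, and they span $x^{-1}L$ over $\PP T$. So they are a frame for $\scs_L$, and we read off that
\begin{equation}\label{eq:greedy}
\scs_L|_{o_\sigma}=\kk^{B_\sigma},\qquad |A\cap B_\sigma|=\rk A\quad\text{for every final segment $A$ of $\sigma$.}
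\end{equation}
Let $\eps_i\in H^0(X,\scs_L^\vee)$ be the image of the dual basis vector $\be_i^*$. It has weight $-\be_i$.

When \eqref{eq:ll} holds, the wonderful variety $W=W_L$ is the closure of $\PP L^\circ=\PP L\cap\PP T$ in $X$, and $D=D_L$ is $W\setminus\PP L^\circ$. The next proposition is due to Berget--Eur--Spink--Tseng \cite[Theorems~7.10 and~8.8]{BEST}. We include a proof, which uses the multiplication map in the manner of Tevelev~\cite{Tevelev}.

\begin{proposition}\label{prop:geometry}
Assume \eqref{eq:ll}, and put $\one=(1,\dots,1)\in\kk^E$.
\begin{enumerate}
\item The variety $W$ is the zero scheme of the image of $\one$ in $H^0(X,\scq_L)$. Contraction with $\one$ gives a resolution
\begin{equation}\label{eq:koszul}
0\to\det\scq_L^\vee\to\dots\to\ext^2\scq_L^\vee\to\scq_L^\vee\to\sco_X\to\sco_W\to0.
\end{equation}
\item There is a decomposition $\scs_L^\vee|_W=\Omega^1_W(\log D)\oplus\sco_W\eps_0$, in which $\eps_0$ vanishes nowhere and $\eps_i-\eps_j=d\log(x_i/x_j)$.
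\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Statement (i).}
Let $Z$ be the zero scheme. The map $(t,x)\mapsto t.(x,\one)$ is an open immersion $T\times X\to X\times\kk^E$. As $\tot\scs_L$ is $T$-stable, its preimage is $T\times Z$. Thus $T\times Z$ is open in $\tot\scs_L$, so $Z$ is smooth and irreducible, and the action map $T\times Z\to X$ is smooth. Moreover $\one\in x^{-1}L$ if and only if $x\in L$, so $Z\cap\PP T=\PP L^\circ$, which is nonempty by \eqref{eq:ll}. Hence $Z=W$. Its codimension $n+1-r$ equals the rank of $\scq_L$, so the Koszul complex is exact.

\underline{Statement (ii).}
The preimage of an orbit closure $Y$ under the smooth action map is $T\times(W\cap Y)$. Hence $W$ meets every such $Y$ transversally. It follows that $D$ has simple normal crossings, and that $\Omega^1_W(\log D)$ is generated on $W\cap U_\sigma$ by the forms $d\log z_j$. It is therefore generated by the forms $d\log(x_i/x_0)$.

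Over $W$, the vector $\one$ is a section of $\scs_L$. Contraction with it is a map $\partial\colon\scs_L^\vee|_W\to\sco_W$ with $\partial\eps_i=1$. So $\scs_L^\vee|_W=\ker\partial\oplus\sco_W\eps_0$, and $\ker\partial$ is generated by the sections $\eps_i-\eps_0$.

We have now written $\Omega^1_W(\log D)$ and $\ker\partial$ as locally free quotients of $\sco_W^n$. Let $[x]$ be a geometric point of $\PP L^\circ$, and let $m_i$ be scalars with sum zero. Each of $\sum m_i\,d\log x_i$ and $\sum m_i\eps_i$ vanishes at $[x]$ exactly when $\sum m_i\ell_i/x_i=0$ for all $\ell\in L$. The two quotients thus agree on a dense open subset of $W$, and hence everywhere.
\end{proof}

We also use the following, which one sees by splitting a resolution into short exact sequences.

\begin{fact}\label{fact:chase}
Let $0\to\scf_m\to\dots\to\scf_0\to\scg\to0$ be an exact sequence of sheaves. If $H^i(\scf_d)=0$ whenever $i>d$, then $\scg$ is acyclic. If every $\scf_d$ is acyclic, then the sequence of global sections is also exact.
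\end{fact}

\section{Characteristic-free vanishing \textit{via} torus weights}\label{sec:weights}

The strategy is to assemble $X$ one chart at a time, in lexicographic order; this is a standard shelling of the fan~\cite{Bjorner}. Each new chart changes the cohomology by a space with a monomial basis. Given a weight $u$, we order the alphabet $E$ so that these monomials avoid $u$ as far as possible.

\subsection{The weight estimate}

\begin{lemma}\label{lem:key}
Let $\scf$ be a $T$-equivariant vector bundle on $X$. Suppose that $u\in\ZZ^E$ and $w\in\RR^E$ satisfy
\[
\langle w,u\rangle\le\langle w,v\rangle\quad\text{for every fixed weight $v$ of $\scf$.}
\]
Let $N$ be the number of distinct values among the coordinates of $w$.
\begin{enumerate}
\item We have $H^i(X,\scf)_u=0$ for $i>|E|-N$.
\item If $N=|E|$, and the word $\iota$ lists $E$ by increasing value of $w$, then evaluation at $o_\iota$ is an isomorphism $H^0(X,\scf)_u\simeq(\scf|_{o_\iota})_u$.
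\end{enumerate}
\end{lemma}

\begin{proof}
Choose a total order $\prec$ on $E$ along which $w$ is weakly increasing, and order the words lexicographically with respect to $\prec$. Put
\[
V_{<\sigma}=\bigcup_{\tau<\sigma}U_\tau,\qquad V_{\le\sigma}=V_{<\sigma}\cup U_\sigma,\qquad\Des\sigma=\{j:\sigma_j\prec\sigma_{j-1}\}.
\]
By \eqref{eq:orbits}, an orbit in $U_\sigma$ lies in no earlier chart if and only if each of its blocks is increasing, that is, if and only if $\sigma$ is cut at every descent. Therefore
\[
Z_\sigma:=V_{\le\sigma}\setminus V_{<\sigma}=\{z_j=0\text{ for all }j\in\Des\sigma\}\subseteq U_\sigma.
\]
The local cohomology sequence and excision \cite[Exercise~III.2.3]{Hartshorne} give an exact sequence
\begin{equation}\label{eq:les}
H^i_{Z_\sigma}(U_\sigma,\scf)\to H^i(V_{\le\sigma},\scf)\to H^i(V_{<\sigma},\scf)\to H^{i+1}_{Z_\sigma}(U_\sigma,\scf).
\end{equation}
It respects weights, since it can be computed by \v Cech complexes of $T$-stable affine open sets.

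Now $Z_\sigma$ is a coordinate subspace of the affine space $U_\sigma$. So $H^\bullet_{Z_\sigma}(U_\sigma,\scf)$ is concentrated in degree $|\Des\sigma|$, where it has the basis
\[
z_1^{m_1}\cdots z_n^{m_n}f,\qquad m_j<0\ \text{ for }j\in\Des\sigma,\qquad m_j\ge0\ \text{ for }j\notin\Des\sigma.
\]
Here $f$ runs through a homogeneous basis of $\scf(U_\sigma)$. Suppose that one of these elements has weight $u$, and let $v$ be the weight of $f$. Pairing with $w$ gives
\begin{equation}\label{eq:signs}
0=\langle w,v-u\rangle+\sum_{j=1}^n m_j\,(w_{\sigma_j}-w_{\sigma_{j-1}}).
\end{equation}
Every term on the right is nonnegative, so every term is zero. In particular $w_{\sigma_j}=w_{\sigma_{j-1}}$ at each descent $j$. Thus $w$ is weakly increasing along $\sigma$. It increases strictly at $N-1$ of the $n$ positions, and none of these is a descent. Hence $|\Des\sigma|\le|E|-N$.

Consequently $H^i_{Z_\sigma}(U_\sigma,\scf)_u=0$ for all $\sigma$ when $i>|E|-N$, and \eqref{eq:les} gives~(i). If $N=|E|$, the only word that can contribute in weight $u$ is the word without descents, namely the first word $\iota$. Then \eqref{eq:les} gives $H^0(X,\scf)_u\simeq\scf(U_\iota)_u$. For $\sigma=\iota$, Equation~\eqref{eq:signs} forces all $m_j$ to vanish, which gives~(ii).
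\end{proof}

\subsection{Exterior powers}
Put $\sck^{p,q}=\ext^p\scs_L^\vee\otimes\ext^q\scq_L^\vee$. Condition \eqref{eq:ll} is not needed in this subsection.

\begin{proposition}\label{prop:cube}
The bundle $\sck^{p,q}$ is acyclic. Its space of global sections is a direct sum of lines, one of weight $-\be_A$ for each $A\subseteq E$ with $\rk A=p$ and $|A|=p+q$.
\end{proposition}

\begin{proof}
By \eqref{eq:greedy}, the weights of $\sck^{p,q}|_{o_\sigma}$ are the vectors $-\be_A$ with $|A\cap B_\sigma|=p$ and $|A|=p+q$, each occurring once. They all lie in $\{-1,0\}^E$.

Given $u\in\ZZ^E$, choose $w$ with distinct coordinates such that $w_a>0$ if $u_a\le-1$, and $w_a<0$ if $u_a\ge0$. Then $w_au_a\le w_av_a$ for all $a\in E$ and $v\in\{-1,0\}^E$. Lemma~\ref{lem:key} gives
\[
H^i(X,\sck^{p,q})_u=0\ \text{ for }i>0,\qquad H^0(X,\sck^{p,q})_u\simeq(\sck^{p,q}|_{o_\iota})_u.
\]
The last space is zero unless $u=-\be_A$ for some $A$. In that case $A=\{a:w_a>0\}$ is a final segment of $\iota$, so $|A\cap B_\iota|=\rk A$ by \eqref{eq:greedy}.
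\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:taut}, the bundle $\sce_L$ has rank $n+1$ and trivial determinant. So $\ext^d\sce_L\simeq\ext^{n+1-d}\sce_L^\vee$, which is a direct sum of bundles $\sck^{p,q}$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:cube} shows that $\sum_{p,q}h^0(\sck^{p,q})(s-1)^{r-p}(t-1)^q$ is the corank--nullity expansion of the Tutte polynomial of the matroid of $L$. This recovers the Tutte polynomial identity of \cite[\S3.4]{Liu}, whose version for Euler characteristics is in \cite{FS}.
\end{remark}

\section{Logarithmic forms and Orlik--Solomon algebras}\label{sec:OS}

In this section we assume \eqref{eq:ll}.

\subsection{Vanishing for logarithmic forms}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Tensoring \eqref{eq:koszul} with $\ext^p\scs_L^\vee$ resolves $\ext^p\scs_L^\vee|_W$ by the acyclic bundles $\sck^{p,q}$. So $\ext^p\scs_L^\vee|_W$ is acyclic by Fact~\ref{fact:chase}. Proposition~\ref{prop:geometry}(ii) gives
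\begin{equation}\label{eq:split}
\ext^p\scs_L^\vee|_W=\Omega^p_W(\log D)\oplus\bigl(\eps_0\wedge\Omega^{p-1}_W(\log D)\bigr),
\end{equation}
and a direct summand of an acyclic sheaf is acyclic.
\end{proof}

By Fact~\ref{fact:chase}, the same resolution gives an exact sequence
\begin{equation}\label{eq:presentation}
H^0(X,\sck^{p,1})\xrightarrow{\ \delta\ }H^0(X,\sck^{p,0})\to H^0(W,\ext^p\scs_L^\vee)\to0,
\end{equation}
where $\delta(\eta\otimes\rho)=\rho(\one)\,\eta$. We now recognise this as the Orlik--Solomon presentation.

\subsection{The comparison theorem}\label{subsec:comparison}
Let $\Lambda$ be the exterior algebra over $\ZZ$ on generators $y_0,\dots,y_n$, and let $\partial$ be its graded derivation with $\partial y_i=1$. For $A\subseteq E$, write $y_A$ and $\eps_A$ for the products, in increasing order, of the $y_a$ and of the $\eps_a$ with $a\in A$. The Orlik--Solomon algebra is $\OS^\bullet(L)=\Lambda/I$, where the ideal $I$ is generated by the $\partial y_A$ with $A$ dependent. For such $A$ and any $a\in A$, we also have $y_A=y_a\,\partial y_A\in I$. The reduced algebra $\redOS^\bullet(L)$ is the subalgebra generated by the $y_i-y_j$. We write $I_\kk$ for the ideal generated by $I$ in $\Lambda_\kk=\Lambda\otimes\kk$.

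\begin{proposition}\label{prop:OS}
The algebra map $\nu\colon\Lambda_\kk\to H^0(W,\ext^\bullet\scs_L^\vee)$ given by $y_i\mapsto\eps_i$ is surjective with kernel $I_\kk$.
\end{proposition}

\begin{proof}
The map $\nu$ factors through the map $\mu\colon\Lambda_\kk\to H^0(X,\ext^\bullet\scs_L^\vee)$ given by the same formula. Looking at the fibres $x^{-1}L$, we see that $\eps_A\ne0$ on $X$ exactly when $A$ is independent. By Proposition~\ref{prop:cube} with $q=0$, the nonzero $\eps_A$ form a basis of the target of $\mu$. So $\mu$ is surjective, and its kernel is spanned by the $y_A$ with $A$ dependent. In particular $\ker\mu\subseteq I_\kk$.

By \eqref{eq:presentation}, the map $\nu$ is surjective too. It kills $y_A$ for dependent $A$, and it carries $\partial$ to contraction with the section $\one$ of $\scs_L|_W$. Hence it kills $I_\kk$. By \eqref{eq:presentation} again, it remains to show that the image of $\delta$ lies in $\mu(I_\kk)$. For this we write down a basis of $H^0(X,\sck^{p,1})$.

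Let $C=\{c_0<\dots<c_h\}$ be a circuit, and let $\sum_ja_jx_{c_j}=0$ be its relation on $L$; all $a_j$ are nonzero. Put $g_j=a_jx_{c_j}$. Over $\PP T$, define
\[
\eta_i=(-1)^i\eps_{C\setminus c_i},\qquad\rho_i=\sum_{j=0}^h\frac{g_j}{g_i}\,\be_{c_j}^*\qquad(0\le i\le h).
\]
The functional $\rho_i$ annihilates $x^{-1}L$, so it is a section of $\scq_L^\vee$, of weight $-\be_{c_i}$. Equivalently, $\sum_j(g_j/g_i)\eps_{c_j}=0$. Wedging this relation with $\eps_{C\setminus\{c_i,c_j\}}$ gives $\eta_j=(g_j/g_i)\eta_i$. Since $\rho_j=(g_i/g_j)\rho_i$, the section
\[
\theta_C=\eta_i\otimes\rho_i
\]
does not depend on $i$. It is regular on each $U_\sigma$, as one sees by taking $c_i$ to be the first letter of $\sigma$ that lies in $C$. So $\theta_C$ is a global section of weight $-\be_C$, and
\[
\delta\theta_C=\sum_j\frac{g_j}{g_i}\,\eta_i=\sum_j\eta_j=\mu(\partial y_C).
\]

A set $A$ with $\rk A=p$ and $|A|=p+1$ contains a unique circuit $C$, and each $A\setminus c_i$ is independent. Hence $\eps_{A\setminus C}\wedge\theta_C=\pm\eps_{A\setminus c_i}\otimes\rho_i$ is a nonzero section of $\sck^{p,1}$ of weight $-\be_A$. By Proposition~\ref{prop:cube}, these sections form a basis. Their images under $\delta$ are the elements $\mu(y_{A\setminus C}\,\partial y_C)$, which lie in $\mu(I_\kk)$.
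\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
The algebra $\OS^\bullet(L)$ is generated by $y_0$ and the $y_i-y_0$. The derivation $\partial$ descends to it, and $\partial(\alpha+y_0\beta)=\beta$ for $\alpha,\beta\in\redOS^\bullet(L)$. Therefore
\[
\OS^\bullet(L)=\redOS^\bullet(L)\oplus y_0\,\redOS^\bullet(L).
\]
After tensoring with $\kk$, the isomorphism of Proposition~\ref{prop:OS} sends these two summands into the global sections of the respective summands of \eqref{eq:split}. It is thus an isomorphism on each summand. This gives the first isomorphism of the theorem, with $y_i-y_j\mapsto d\log(x_i/x_j)$.

In particular, every global logarithmic form is closed. The page $E_1^{p,q}=H^q(\Omega^p_W(\log D))$ of the Hodge--de Rham spectral sequence is therefore concentrated in the row $q=0$ and has zero differential, so the edge morphism is bijective. It is multiplicative because it is induced by the map of differential graded algebras that includes the global forms in $\Omega^\bullet_W(\log D)$.
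\end{proof}

\section{Vanishing theorems \textit{via} Schur complexes}\label{sec:schur}

\subsection{Weights in a simplex}
Let $\Delta_d$ be the set of vectors in $\ZZ_{\ge0}^E$ with coordinate sum $d$.

\begin{lemma}\label{lem:simplex}
Let $\scf$ be a $T$-equivariant vector bundle on $X$ whose fixed weights all lie in $\Delta_d$, or all lie in $-\Delta_d$. Then $H^i(X,\scf)=0$ for $i>d$.
\end{lemma}

\begin{proof}
We treat $\Delta_d$; for $-\Delta_d$, change the signs of $u$, $v$ and $w$. Let $u$ be a weight of $H^i(X,\scf)$. Its coordinate sum is $d$, because the weights of functions on $\PP T$ have coordinate sum zero.

Suppose that $u_a<0$ for some $a$. Then $\langle\be_a,u\rangle<\langle\be_a,v\rangle$ for all $v\in\Delta_d$. Lemma~\ref{lem:key} applies to a small perturbation $w$ of $\be_a$ with distinct coordinates, and gives $i=0$.

Otherwise $u\in\Delta_d$, so $u$ has at most $d$ nonzero coordinates. Let $w$ be zero in those coordinates and take distinct positive values in the others. Then $\langle w,u\rangle=0\le\langle w,v\rangle$ for all $v\in\Delta_d$, and $N\ge|E|-d$. Lemma~\ref{lem:key} gives $i\le d$.
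\end{proof}

\subsection{Schur powers}
We convert this bound into acyclicity by means of resolutions, a device familiar from \cite{Broer} and \cite[Chapter~5]{Weyman}. A \emph{positive resolution} of a coherent sheaf $\scg$ on $X$ is a finite resolution $\scf_\bullet\to\scg$ by vector bundles in which each $\scf_d$ admits an equivariant structure with fixed weights in $\Delta_d$. A \emph{negative resolution} is defined in the same way using $-\Delta_d$. The differentials need not be equivariant. We note three properties.
\begin{enumerate}[label=(\alph*)]
\item A sheaf with a positive or a negative resolution is acyclic, by Lemma~\ref{lem:simplex} and Fact~\ref{fact:chase}.
\item If $\scg$ and $\scg'$ have resolutions of the same sign and $\scg'$ is locally free, then the tensor product of these resolutions is a resolution of $\scg\otimes\scg'$ of that sign.
\item The Koszul resolution \eqref{eq:koszul} of $\sco_W$ is negative. For any $J\subseteq\kk^E$, the complex $\scs_J\to\sco_X^E$ is a positive resolution of $\scq_J$, and $\scq_J^\vee\to\sco_X^E$ is a negative resolution of $\scs_J^\vee$. Here we give $\sco_X^E$ the trivial equivariant structure.
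\end{enumerate}

In positive characteristic, and only there, we also need the Schur complexes of Akin, Buchsbaum and Weyman.

\begin{fact}[{\cite[\S V.1]{ABW}; see also \cite[\S2.4]{Weyman}}]\label{fact:ABW}
Let $0\to\sca\to V\otimes\sco_X\to\scb\to0$ be an exact sequence of vector bundles, with $V$ a vector space. For each partition $\lambda$, the Schur complex of $\sca\to V\otimes\sco_X$ is a finite resolution of $\schur^\lambda\scb$ by vector bundles. For fixed $V$, its $d$th term is a homogeneous polynomial functor of degree $d$ applied to $\sca$.
\end{fact}

For example, the $d$th term of the resolution of $\sym^m\scb$ is $\ext^d\sca\otimes\sym^{m-d}V$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We claim that, for all choices of subspaces and partitions, the sheaves
\[
\sco_W\otimes\bigotimes_i\schur^{\lambda_i}\scs_{J_i}^\vee\qquad\text{and}\qquad\scg=\bigotimes_i\schur^{\lambda_i}\scq_{J_i}
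\]
are acyclic on $X$. In characteristic zero, Schur powers are direct summands of tensor powers, so the claim follows from (a), (b) and~(c). In general, apply Fact~\ref{fact:ABW} with $\sca=\scq_J^\vee$ or $\sca=\scs_J$, letting $T$ act trivially on $V$. Each fixed weight of the $d$th term is a sum of $d$ fixed weights of $\sca$. So $\schur^\lambda\scs_J^\vee$ has a negative resolution and $\schur^\lambda\scq_J$ has a positive one, and the claim again follows from (a), (b) and~(c).

The first half of the claim is Statement~(i). For Statement~(ii), tensor \eqref{eq:koszul} with $\det\scq_L\otimes\scg$. This resolves $(\det\scq_L\otimes\scg)|_W$ by the bundles $\ext^{n+1-r-j}\scq_L\otimes\scg$. Exterior powers are Schur powers, so these bundles are acyclic by the second half of the claim. Fact~\ref{fact:chase} completes the proof.
\end{proof}

\begin{thebibliography}{BEST23}
\small

\bibitem[ABW82]{ABW} K.~Akin, D.~A.~Buchsbaum and J.~Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

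\bibitem[BEST23]{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023), 951--1039.

\bibitem[BF22]{BF} A.~Berget and A.~Fink, \emph{Equivariant $K$-theory classes of matrix orbit closures}, Int. Math. Res. Not. IMRN (2022), no.~18, 14105--14133.

\bibitem[Bj\"o84]{Bjorner} A.~Bj\"orner, \emph{Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings}, Adv. Math. \textbf{52} (1984), 173--212.

\bibitem[Bri73]{Brieskorn} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp.~401, Lecture Notes in Math. \textbf{317}, Springer, 1973, 21--44.

\bibitem[Bro97]{Broer} A.~Broer, \emph{A vanishing theorem for Dolbeault cohomology of homogeneous vector bundles}, J. Reine Angew. Math. \textbf{493} (1997), 153--169.

\bibitem[CLS11]{CLS} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. \textbf{124}, Amer. Math. Soc., 2011.

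\bibitem[CL26]{CL} C.~Crowley and M.~Larson, \emph{Cohomological aspects of power ideals}, arXiv:2604.06601.

\bibitem[DP95]{DCP} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[ESV92]{ESV} H.~Esnault, V.~Schechtman and E.~Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.

\bibitem[Eur24]{Eur} C.~Eur, \emph{Cohomologies of tautological bundles of matroids}, Selecta Math. (N.S.) \textbf{30} (2024), Paper No.~85.

\bibitem[EFL25]{EFL} C.~Eur, A.~Fink and M.~Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem[FS12]{FS} A.~Fink and D.~E.~Speyer, \emph{$K$-classes for matroids and equivariant localization}, Duke Math. J. \textbf{161} (2012), 2699--2723.

\bibitem[Gro05]{GK} E.~Gro{\ss}e-Kl\"onne, \emph{Integral structures in the $p$-adic holomorphic discrete series}, Represent. Theory \textbf{9} (2005), 354--384.

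\bibitem[Har77]{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. \textbf{52}, Springer, 1977.

\bibitem[Kem78]{Kempf} G.~Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. \textbf{29} (1978), 310--396.

\bibitem[Liu25]{Liu} R.~Liu, \emph{Vanishing theorems on wonderful varieties}, arXiv:2511.00696.

\bibitem[OS80]{OS} P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem[Tel00]{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. (2) \textbf{152} (2000), 1--43.

\bibitem[Tev07]{Tevelev} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\bibitem[Wey03]{Weyman} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. \textbf{149}, Cambridge Univ. Press, 2003.

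\bibitem[Wu98]{Wu} S.~Wu, \emph{On the instanton complex of holomorphic Morse theory}, arXiv:math/9806118.

\end{thebibliography}

\end{document}
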